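\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}_\kappa}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{A short proof of the FKN theorem for the multislice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the Friedgut--Kalai--Naor (FKN) theorem, a degree~1 function on the Boolean cube which is almost Boolean is almost a \emph{dictator}. Filmus proved the same for the balanced \emph{multislice}, using induction on the number of colours, the FKN theorem for the slice, and hypercontractivity. We give a short self-contained proof which uses none of these. We round the coefficients of the function to integers, and bound the error by a single covariance estimate.

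The argument yields the error bound $\epsilon + O(\epsilon^2)$ directly, with explicit constants, as soon as every colour appears at least twice.
\end{abstract}

\section{Introduction}

A Boolean function of degree~1 on the cube $\{0,1\}^n$ is a \emph{dictator}: it depends on at most one coordinate. Friedgut, Kalai and Naor~\cite{FKN02} showed that this fact is robust. Their theorem has two common forms:
\begin{enumerate}
\item A degree~1 function which is $\epsilon$-close to Boolean is $O(\epsilon)$-close to a Boolean dictator.
\item A Boolean function which is $\epsilon$-close to degree~1 is $O(\epsilon)$-close to a Boolean dictator.
\end{enumerate}

Analogues are known for graph products~\cite{ADFS04}, for sums of independent random variables~\cite{JOW15}, for the slice~\cite{Fil16,Fil21b}, for the symmetric group~\cite{EFF15a,EFF15b,Fil21a}, and for the Grassmann scheme~\cite{FLM26}. The subject of this paper is the analogue for the multislice, which is due to Filmus~\cite{Fil20}.

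\smallskip

The \emph{multislice} $\U$, where $\kappa_1 + \cdots + \kappa_\ell = n$, is the set of colourings $u \in [\ell]^n$ which use each colour~$i$ exactly $\kappa_i$ times. A function on $\U$ has \emph{degree~1} if it is a sum of dictators. For any function $F$, we write $F^{\leq 1}$ for its orthogonal projection to the degree~1 functions, and $F^{>1} = F - F^{\leq 1}$. We prove the following theorem, in which the hidden constants are absolute.

\begin{theorem} \label{thm:main}
Let $\ell \geq 2$ and $\rho > 0$, and let $\kappa_1,\ldots,\kappa_\ell \geq \max(2,\rho n)$ be integers whose sum is $n$.

For every degree~1 function $f\colon \U \to \R$ with $\E[\dist(f,\{0,1\})^2] \leq \epsilon$, some Boolean dictator $g$ satisfies $\E[(f-g)^2] \leq \epsilon + O(\epsilon^2/\rho^4)$.

For every $F\colon \U \to \{0,1\}$ with $\|F^{>1}\|^2 \leq \epsilon$, some Boolean dictator $g$ satisfies $\Pr[F \neq g] \leq 2\epsilon + O(\epsilon^2/\rho^4)$.
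\end{theorem}

The main theorem of~\cite{Fil20} assumes that $\kappa_i \geq \rho n$ and $n \geq N(\ell,\rho)$, and gives the bounds $\epsilon + O_{\ell,\rho}(\epsilon^2)$ and $4\epsilon + O_{\ell,\rho}(\epsilon^2)$. It follows from Theorem~\ref{thm:main} with $N = \lceil 2/\rho \rceil$.

\subsection{Comparison with earlier proofs}

The proof in~\cite{Fil20} is an induction on $\ell$. Its base case is the FKN theorem for the slice~\cite{Fil16}, of which Filmus later gave a simplified account~\cite{Fil21b}. The inductive step applies the hypothesis twice, first to random restrictions of $f$ and then to the function recording their means. This gives an error of $O(\epsilon)$, which is improved to $\epsilon + O(\epsilon^2)$ using hypercontractivity on the multislice~\cite{FOW18}.

Our proof uses no earlier FKN theorem, no induction, and no moment beyond the second. It has three steps:
\begin{enumerate}
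\item The coefficients of $f$ are close to integers. Rounding them leaves a remainder $h$ which is close to integer-valued, and which changes only slightly when two coordinates are swapped.
\item Such an $h$ is close to a constant. To see this, let $H$ be a Lipschitz rounding of $h$. A swap rarely changes $H$, which forces $\Cov(h,H) = O(\epsilon/\rho^2) \Var(h)$. Since $H$ is close to $h$, this is possible only if $\Var(h)$ is small.
\item Hence $f$ is close to an integer-valued degree~1 function. That function is Boolean with high probability, and so it is exactly a Boolean dictator.
\end{enumerate}

Several ingredients are borrowed. The first and third steps adapt the way in which~\cite{Fil20} isolates the dictatorial coordinate, using one transposition and then two disjoint ones. Approximating derivatives by integers is the strategy of Kindler and Safra~\cite{KS02} and of Keller and Klein~\cite{KK20}, who control the error by hypercontractivity. Filmus~\cite{Fil21a} rounds coefficients on the symmetric group, and controls the error by the FKN theorem on the cube. Our covariance formula (Lemma~\ref{lem:covariance}) is the basic identity of Stein's method of exchangeable pairs~\cite{Ste86}, which Chatterjee~\cite{Cha07} applied to the same kind of sums in order to prove concentration. What is new, as far as we know, is the second step, in which this formula is tested against a rounding of the function itself. For product spaces, an elementary proof of the FKN theorem was given by Jendrej, Oleszkiewicz and Wojtaszczyk~\cite{JOW15}.

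\subsection*{Preliminaries}

Throughout, $\ell \geq 2$ and $\kappa_1,\ldots,\kappa_\ell \geq \max(2,\rho n)$. In particular, $n \geq 4$ and $\rho \leq 1/2$. Probabilities and expectations refer to a uniformly random $u \in \U$, and $\|f\|^2 = \E[f^2]$. Two functions are \emph{$\epsilon$-close} if $\|f-g\|^2 \leq \epsilon$. We write $\dist(t,S) = \min_{s \in S} |t-s|$. \emph{Boolean} means $\{0,1\}$-valued, and constant functions count as dictators.

For a transposition $\tau = (j\;k)$, the point $u^\tau$ results from $u$ by swapping $u_j$ and $u_k$. If $u$ is uniformly distributed then so is $u^\tau$. The \emph{derivative} of $f$ along $\tau$ is
\[
 D_\tau f(u) = f(u) - f(u^\tau).
\]
The symbol $\sum_\tau$ denotes a sum over all $\binom{n}{2}$ transpositions.

\section{Degree 1 functions} \label{sec:degree-1}

This section collects three elementary properties of degree~1 functions.

\subsection{Definition}

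\begin{definition}
A function $f\colon \U \to \R$ has \emph{degree~1} if there are $c \in \R$ and $f_1,\ldots,f_n\colon [\ell] \to \R$ such that
\[
 f(u) = c + \sum_{j=1}^n f_j(u_j).
\]
We call the numbers $f_j(i)$ the \emph{coefficients} of this representation.
\end{definition}

The representation is not unique, because for every $\gamma\colon [\ell] \to \R$,
\begin{equation} \label{eq:constant}
 \sum_{k=1}^n \gamma(u_k) = \sum_{i=1}^\ell \kappa_i \gamma(i) \quad \text{does not depend on } u.
\end{equation}

\begin{remark}
In~\cite{Fil20}, $F^{\leq 1}$ is defined as the projection to the isotypical components $V^{(n)} \oplus V^{(n-1,1)}$ of the $S_n$-module $\R^{\U}$. This is the same space. Indeed, the permutation module $\R^n$ is the sum of the irreducibles $(n)$ and $(n-1,1)$, so $V^{(n)} \oplus V^{(n-1,1)}$ is spanned by the functions $Te_j$, where $T\colon \R^n \to \R^{\U}$ is linear and equivariant. Each $Te_j$ is invariant under all permutations fixing $j$, and so is a dictator. Conversely, every dictator $\gamma(u_j)$ arises in this way, from the map $e_k \mapsto \gamma(u_k)$.
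\end{remark}

\subsection{Derivatives}

If $f$ has degree~1 and $\tau = (j\;k)$ then
\begin{equation} \label{eq:derivative}
 D_\tau f(u) = f_j(u_j) - f_j(u_k) + f_k(u_k) - f_k(u_j).
\end{equation}

\begin{lemma} \label{lem:atoms}
If $f$ has degree~1 then each non-zero value of $D_\tau f$ is attained with probability at least $\rho^2$.
\end{lemma}
\begin{proof}
By~\eqref{eq:derivative}, $D_\tau f(u)$ is determined by $(u_j,u_k)$, and vanishes when $u_j = u_k$. For colours $a \neq b$, the probability that $(u_j,u_k) = (a,b)$ is $\frac{\kappa_a \kappa_b}{n(n-1)} \geq \rho^2$.
\end{proof}

\begin{lemma} \label{lem:covariance}
If $h$ has degree~1 then for every function $H\colon \U \to \R$,
\[
 \Cov(h,H) = \frac{1}{2n} \sum_\tau \E[D_\tau h \cdot D_\tau H].
\]
In particular, $\Var(h) = \frac{1}{2n} \sum_\tau \|D_\tau h\|^2$.
\end{lemma}
\begin{proof}
By~\eqref{eq:constant}, $\sum_k h_j(u_k) = n \E[h_j(u_j)]$ for every $j$. Summing~\eqref{eq:derivative} over all transpositions therefore gives
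\[
 \sum_\tau D_\tau h(u) = \sum_{j=1}^n \sum_{k=1}^n \bigl(h_j(u_j) - h_j(u_k)\bigr) = n \bigl(h(u) - \E[h]\bigr).
\]
Hence $n \Cov(h,H) = \sum_\tau \E[D_\tau h \cdot H]$. Replacing $u$ by $u^\tau$ negates $D_\tau h$, and so $\E[D_\tau h \cdot H] = \frac12 \E[D_\tau h \cdot D_\tau H]$.
\end{proof}

\subsection{Normal form}

A representation is in \emph{normal form} if $f_1 \equiv 0$ and $f_j(1) = 0$ for all $j$.

\begin{lemma} \label{lem:normal-form}
Every degree~1 function $f$ has a representation in normal form. In such a representation, each non-zero coefficient is a value of some derivative $D_\tau f$.
\end{lemma}
\begin{proof}
Starting with any representation, subtract $f_1$ from all the $f_j$, and then subtract from each new $f_j$ its value at colour~$1$. By~\eqref{eq:constant}, this changes $\sum_j f_j(u_j)$ by a constant, which we absorb in $c$.

If $f_j(i) \neq 0$ then $j \neq 1$ and $i \neq 1$. At a point with $u_1 = 1$ and $u_j = i$, formula~\eqref{eq:derivative} reads $D_{(1\;j)} f(u) = f_j(i)$.
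\end{proof}

\section{FKN theorem} \label{sec:fkn}

The substance of Theorem~\ref{thm:main} is the case of small $\epsilon$, which we state with explicit constants.

\begin{theorem} \label{thm:small}
Let $\epsilon < \rho^2/256$. If $f\colon \U \to \R$ has degree~1 and $\E[\dist(f,\{0,1\})^2] \leq \epsilon$, then some Boolean dictator $g$ satisfies $\|f-g\|^2 \leq \epsilon + 512\epsilon^2/\rho^2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\epsilon_0 = \rho^2/256$. When $\epsilon < \epsilon_0$, the first part follows from Theorem~\ref{thm:small}. When $\epsilon \geq \epsilon_0$, take $g = 0$. Since $|f| \leq 1 + \dist(f,\{0,1\})$,
\[
 \|f\|^2 \leq 2 + 2\epsilon \leq \epsilon + 3(\epsilon/\epsilon_0)^2 = \epsilon + O(\epsilon^2/\rho^4).
\]

For the second part, let $f = F^{\leq 1}$. Then $\E[\dist(f,\{0,1\})^2] \leq \|F-f\|^2 \leq \epsilon$, so the first part supplies a Boolean dictator $g$. As $F-f$ is orthogonal to the degree~1 function $f-g$,
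\[
 \Pr[F \neq g] = \|F-g\|^2 = \|F-f\|^2 + \|f-g\|^2 \leq 2\epsilon + O(\epsilon^2/\rho^4). \qedhere
\]
\end{proof}

It remains to prove Theorem~\ref{thm:small}, which we do using two lemmas.

\subsection{Functions with small derivatives}

The first lemma is the heart of the proof.

\begin{lemma} \label{lem:constant}
Let $\epsilon < \rho^2/256$. Suppose that $h$ has degree~1, that $\E[\dist(h,\Z)^2] \leq \epsilon$, and that $|D_\tau h(u)| < 1/2$ for all $\tau$ and $u$. Then $\|h-m\|^2 \leq \epsilon + 512\epsilon^2/\rho^2$ for some integer $m$.
\end{lemma}
\begin{proof}
Let $\phi\colon \R \to \R$ be the continuous staircase which equals $z$ on $[z-\frac14,z+\frac14]$ for each integer $z$, and has slope~$2$ between these intervals. It is $2$-Lipschitz, and
\[
 |t - \phi(t)| \leq \min\bigl(\dist(t,\Z),\tfrac14\bigr) \quad \text{for all } t \in \R.
\]
Let $H = \phi(h)$, so that $\|h-H\| \leq \sqrt{\epsilon}$. Write $\mu = \E[h]$ and $\sigma^2 = \Var(h)$.

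\smallskip
\emph{The covariance.}
Fix a transposition $\tau$. If $h(u)$ and $h(u^\tau)$ are both within $1/4$ of an integer then it is the same integer, since $|D_\tau h(u)| < 1/2$, and so $D_\tau H(u) = 0$. By Markov's inequality, $\Pr[\dist(h,\Z) > 1/4] \leq 16\epsilon$, and therefore $\Pr[D_\tau H \neq 0] \leq 32\epsilon$. On the other hand, the Lipschitz bound and Lemma~\ref{lem:atoms} show that at every point,
\[
 D_\tau h \cdot D_\tau H \leq 2 (D_\tau h)^2 \leq \frac{2}{\rho^2} \|D_\tau h\|^2.
\]
Thus $\E[D_\tau h \cdot D_\tau H] \leq (64\epsilon/\rho^2) \|D_\tau h\|^2$. Summing over $\tau$ and applying Lemma~\ref{lem:covariance} to both sides,
\begin{equation} \label{eq:key}
 \Cov(h,H) \leq \frac{64\epsilon}{\rho^2} \, \sigma^2.
\end{equation}

\smallskip
\emph{The variance and the mean.}
Since $64\epsilon/\rho^2 < 1/4$, Cauchy--Schwarz and~\eqref{eq:key} give
\[
 \sigma^2 = \Cov(h,h-H) + \Cov(h,H) \leq \sigma\sqrt{\epsilon} + \sigma^2/4.
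\]
Hence $\sigma \leq \frac43\sqrt{\epsilon}$, and in particular $\sigma^2 \leq 2\epsilon$. It follows that
\[
 \dist(\mu,\Z) \leq \|h-\mu\| + \|\dist(h,\Z)\| \leq 3\sqrt{\epsilon} < 1/4.
\]
Let $m$ be the integer nearest to $\mu$. Subtracting $m$ from $h$ also subtracts it from $H$, and affects neither side of~\eqref{eq:key}. So we may assume that $m = 0$ and $|\mu| < 1/4$.

\smallskip
\emph{The norm.}
For all real $t$,
\[
 t^2 \leq \dist(t,\Z)^2 + 4(t-\mu)\phi(t).
\]
Indeed, $\phi(t) = 0$ when $|t| \leq 1/4$, and otherwise both $t-\mu$ and $\phi(t)$ have the sign of $t$, so the last term is never negative. This settles the case $|t| \leq 1/2$, in which $|t| = \dist(t,\Z)$. When $|t| > 1/2$, both $|t-\mu|$ and $|\phi(t)|$ are at least $|t| - 1/4 \geq |t|/2$, so the last term is at least $t^2$.

Substituting $t = h(u)$ and taking expectations, we conclude from~\eqref{eq:key} that
\[
 \|h\|^2 \leq \epsilon + 4\Cov(h,H) \leq \epsilon + 4 \cdot \frac{64\epsilon}{\rho^2} \cdot 2\epsilon. \qedhere
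\]
\end{proof}

\subsection{Recognizing a dictator}

The second lemma concerns functions which are exactly Boolean on most of the multislice.

\begin{lemma} \label{lem:dictator}
If $g$ has degree~1 and $\Pr[g \notin \{0,1\}] < \rho^2/8$ then $g$ is a Boolean dictator.
\end{lemma}
\begin{proof}
Write $g = c + \sum_j g_j(u_j)$ in normal form. We claim that there are no four distinct coordinates $j,k,j',k'$ with $g_j \neq g_k$ and $g_{j'} \neq g_{k'}$.

Suppose that there are. The functions $d = g_j - g_k$ and $d' = g_{j'} - g_{k'}$ vanish at colour~$1$, so neither is constant. With $\tau = (j\;k)$ and $\tau' = (j'\;k')$, formula~\eqref{eq:derivative} shows that the values of $g$ at $u,u^\tau,u^{\tau'},u^{\tau\tau'}$ are
\[
 g(u), \quad g(u)-\alpha, \quad g(u)-\beta, \quad g(u)-\alpha-\beta,
\]
where $\alpha = d(u_j) - d(u_k)$ and $\beta = d'(u_{j'}) - d'(u_{k'})$. If $\alpha,\beta \neq 0$ then this list contains at least three different numbers. Each of the four points is uniformly distributed, and so
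\[
 \Pr[\alpha,\beta \neq 0] \leq 4\Pr[g \notin \{0,1\}] < \rho^2/2.
\]
Now reveal $u_j,u_k,u_{j'},u_{k'}$ in this order. Given $u_j$, pick a colour $a$ with $d(a) \neq d(u_j)$. Then $u_k = a$ with probability $\kappa_a/(n-1) \geq \rho$. Given this and $u_{j'}$, pick a colour $b$ with $d'(b) \neq d'(u_{j'})$. It has appeared at most once so far, so $u_{k'} = b$ with probability at least $(\kappa_b-1)/(n-3) \geq \rho/2$. Hence $\Pr[\alpha,\beta \neq 0] \geq \rho^2/2$, a contradiction.

The claim implies that all the $g_j$, with at most one exception, equal a single function $\gamma$. Indeed, if $g_j \neq g_k$ then the other $n-2 \geq 2$ functions have a common value $\gamma$. If $g_j$ and $g_k$ both differed from $\gamma$, then pairing $j$ and $k$ with two of the other coordinates would violate the claim.

Let $J$ be the exceptional coordinate (or any coordinate, if there is none). By~\eqref{eq:constant}, $g$ differs from $(g_J - \gamma)(u_J)$ by a constant, so it is a dictator. A dictator attains each of its values with probability at least $\rho > \rho^2/8$, and so $g$ is Boolean.
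\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Write $f = c + \sum_j f_j(u_j)$ in normal form. For every transposition $\tau$, the triangle inequality gives $\|\dist(D_\tau f,\Z)\| \leq 2\|\dist(f,\Z)\| \leq 2\sqrt{\epsilon}$. By Lemma~\ref{lem:atoms}, every value of $D_\tau f$ is therefore within $2\sqrt{\epsilon}/\rho < 1/8$ of an integer. By Lemma~\ref{lem:normal-form}, so is every coefficient $f_j(i)$. Call that integer $g_j(i)$, and let
\[
 h = f - \sum_{j=1}^n g_j(u_j).
\]
The coefficients of $h$ are smaller than $1/8$ in magnitude, so $|D_\tau h| < 1/2$ by~\eqref{eq:derivative}. Moreover, $\dist(h,\Z) = \dist(f,\Z) \leq \dist(f,\{0,1\})$. Lemma~\ref{lem:constant} now provides an integer $m$ for which $g = m + \sum_j g_j(u_j)$ satisfies
\[
 \|f-g\|^2 = \|h-m\|^2 \leq \epsilon + 512\epsilon^2/\rho^2 \leq 3\epsilon.
\]
Since $g$ is integer-valued,
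\[
 \Pr[g \notin \{0,1\}] \leq \E[\dist(g,\{0,1\})^2] \leq 2\epsilon + 2\|f-g\|^2 \leq 8\epsilon < \rho^2/8.
\]
By Lemma~\ref{lem:dictator}, $g$ is a Boolean dictator.
\end{proof}

\begin{remark}
The range $\epsilon = O(\rho^2)$ in Theorem~\ref{thm:small} matches the one known for the slice~\cite{Fil16}, and is optimal up to a constant factor. Take $\kappa = (\rho n,(1-\rho)n)$ and $f = 1_{u_1=1} + 1_{u_2=1}$, so that $\E[\dist(f,\{0,1\})^2] \leq \rho^2$. Given a dictator $g$ on coordinate $J$, let $\tau$ swap an element of $\{1,2\} \setminus \{J\}$ with a coordinate outside $\{1,2,J\}$. Then $D_\tau g = 0$, and so $4\|f-g\|^2 \geq \|D_\tau f\|^2 \geq 2\rho(1-\rho) \geq \rho$. Thus the distance from $f$ to every dictator is not $O(\rho^2)$ as $\rho \to 0$.
\end{remark}

\end{document}
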